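\documentclass[twocolumn,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Convergence of the Segment Expansion and Exact Asymptotics of the Ground-State Energy of Planar $\pm J$ Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state energy of a planar $\pm J$ spin glass is a series over the lengths of the segments that match frustrated plaquettes. We prove that on the square and triangular lattices, for every concentration $0<p<1$ of negative bonds and any choice of ground states, the terms of length at least $\ell$ sum to $\exp(-\Theta(\ell^2))$. We then determine the energy of the triangular lattice near the fully frustrated point. With $q=1-p$, the fraction of broken bonds has an asymptotic series to all orders, $\mu_0=\frac13-q+2q^2+8q^3+O(q^4)$, which corrects the earlier combinatorial formula at second order. The sum over local clusters nevertheless falls short of the true energy by $\exp(-\Theta(q^{-4/3}))$. The missing term is invisible in samples of side less than $\exp(cq^{-4/3})$.
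\end{abstract}

\maketitle

\section{Introduction}

Ising spins on a planar lattice, coupled by bonds equal to $-1$ with probability $p$ and to $+1$ otherwise, form a standard model of a spin glass. Its ground states are minimum-weighted matchings of the frustrated plaquettes \cite{Bieche,Barahona}, but their mean energy is not known in closed form.

Exact ground states can now be computed for samples of side about $10^3$ \cite{HCT}, and the triangular lattice has been studied numerically in Refs.~\cite{PB,MH}. Such data must be extrapolated to infinite size. Analytical results include solutions on narrow strips \cite{DVP,KNN}, bounds from finite clusters \cite{Wreszinski}, and series about the ferromagnetic point $p=0$ \cite{GJW}. For the Edwards--Anderson model on the square lattice, Berger and Tessler \cite{BT} proved that broken bonds do not percolate at low temperature.

Our starting point is the work of Polaszek \cite{Polaszek}. He wrote the fraction $\mu_0$ of broken bonds as a series over the lengths of matching segments. By analogy with Ref.~\cite{LS81} he kept the lengths 1, 2 and 3, and he estimated their weights by approximate diagram rules. This gave an algebraic equation for $\mu_0(p)$. Neither the speed of convergence nor the accuracy of the rules was established.

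We prove three results. Theorem~\ref{t1} gives the order of the truncation error of this series, for both lattices and all $p$. Theorem~\ref{t2} gives the expansion of $\mu_0$ to all orders about the triangular antiferromagnet $p=1$, whose ground state is infinitely degenerate. Theorem~\ref{t3} finds a further term of order $\exp(-\Theta((1-p)^{-4/3}))$, which the sum over local clusters misses. To our knowledge all three are new.

The last term is an Imry--Ma effect \cite{IM}. Its exponent comes from the matching theorem of Leighton and Shor \cite{LS89}, in the form that Ding and Wirth \cite{DW} used for the random-field Ising model. The role of sublattice imbalance is known from studies of dimers on site-diluted lattices \cite{SDM,Bhola}. Our task is to reduce the spin glass, which is a non-bipartite matching problem, to these fluctuations with an error smaller than the effect itself.

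\section{Basic definitions}

Let $R_n$ be a sample of $n\times n$ unit cells with free boundary. We give the boundary bonds half weight, so that
\begin{equation}\label{ham}
H=-\frac12\sum_{v\in R_n}\ \sum_{ij\in v}J_{ij}S_iS_j ,
\end{equation}
where $v$ runs over plaquettes. Let $E_0(n)$ be the minimum of $H$. Put $N_b=2n^2$ for the square lattice and $N_b=3n^2$ for the triangular one. Angular brackets denote the disorder average. The letters $c,C$ denote positive constants that may change from line to line.

Cutting a large sample into copies of $R_n$ affects $O(n)$ bonds per copy. Hence the energy per bond $e_0$ exists and
\begin{equation}\label{limit}
|\langle E_0(n)\rangle-e_0N_b|\le Cn,\qquad e_0=-1+2\mu_0 .
\end{equation}
The fraction $\mu_0$ of broken bonds is also called the misfit parameter \cite{KK}.

We regard plaquettes as the vertices, and bonds as the edges, of the dual graph. Distances are measured in this graph, and $D(v,r)$ is the closed disc of radius $r$. Put $f(v)=1$ if $v$ is frustrated and $f(v)=0$ otherwise, and let $P_F=\langle f(v)\rangle$. A set $B$ of bonds is the set of broken bonds of some spin configuration exactly when
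\begin{equation}
\deg_B(v)\equiv f(v)\pmod 2\quad\text{for all }v .
\end{equation}
Both dual graphs are bipartite. Plaquettes of one sublattice share no bonds, so their frustrations are independent.

On the triangular lattice, number the strips between lattice lines of the three directions by $n_1,n_2,n_3$, so that $\sum n_i$ is $0$ on up plaquettes and $1$ on down plaquettes. A dual step changes one $n_i$ by $\pm1$, and the distance between two plaquettes is $\sum|n_i-n_i'|$.

\section{Series expansion of the misfit parameter}

In a ground state $B$ contains no closed loop. It therefore splits into paths, called segments, such that each frustrated plaquette is the end of exactly one segment and any other ends lie on the boundary. Choose the ground state and the splitting by any rule. If $N_\Lambda$ is the number of segments of length $\Lambda$, then $\mu_0=\lim_n\langle\sum_\Lambda\Lambda N_\Lambda\rangle/N_b$. We study the remainder
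\begin{equation}
r_\ell(n)=\frac1{N_b}\Big\langle\sum_{\Lambda\ge\ell}\Lambda N_\Lambda\Big\rangle .
\end{equation}

Let $\gamma\subset B$ be a path of length $\ell\ge2$ from $a$ to $b$, at distance at least $4\ell$ from the boundary. Put $w(e)=-1$ on $B\setminus\gamma$ and $w(e)=1$ on all other bonds. If $\Gamma$ is a set of bonds whose only vertices of odd degree are $a$ and $b$, then $B\triangle\gamma\triangle\Gamma$ has the same parities as $B$. Minimality of $B$ gives
\begin{equation}\label{cons}
w(\Gamma)\ge\ell .
\end{equation}
In particular, $\gamma$ is a shortest path.

We now define a level function and a translation $\tau$. On the square lattice we may assume that $\gamma$ takes only the steps $(1,0)$ and $(0,1)$. The level is the sum of the coordinates, and $\tau=(1,-1)$. On the triangular lattice each $n_i$ is monotone along $\gamma$. After relabelling and possibly reversing $\gamma$, the numbers $n_1,n_2$ do not decrease and $n_3$ does not increase. The level is $n_1+n_2-n_3$, and $\tau$ changes $(n_1,n_2)$ by $(1,-1)$.

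Count levels from $a$. In both cases the translates $\gamma_h=\gamma+h\tau$ cover the levels $0,\dots,\ell$ exactly once. Every other bond between these levels is a rung joining some $\gamma_h$ to $\gamma_{h+1}$. For each $h$ there is at most one such rung between two consecutive levels.

Consider the ladder formed by $\gamma_h$, $\gamma_{h+1}$ and their rungs, with $h\ge0$. Suppose it contains $k$ bonds of $B\setminus\gamma$. Start one walk at the beginning of each rail, and let it move forward and cross every broken rung. Together the two walks use each rail bond once and each broken rung twice, so their total weight is $2\ell-2k$. Their ends lie within $2(h+1)$ of $a$ and $b$. Joining the ends to $a$ and $b$ and applying (\ref{cons}) gives each walk a weight at least $\ell-4(h+1)$. Therefore
\begin{equation}\label{ladder}
k\le4(h+1).
\end{equation}

Take $\ell\ge80/P_F$ and $h_0=\lfloor P_F\ell/40\rfloor\ge2$. Consider the plaquettes of $\gamma_1,\dots,\gamma_{h_0}$ on odd levels less than $\ell$. There are at least $h_0\ell/3$ of them, all on one sublattice. Each frustrated one has its own broken bond in one of the ladders $0,\dots,h_0$. By (\ref{ladder}), at most $2(h_0+1)(h_0+2)\le6h_0^2$ of them are frustrated, which is less than half the mean.

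For a fixed $\gamma$, Chernoff's bound shows that this has probability at most $\exp(-P_Fh_0\ell/24)$. Moreover $h_0\ge P_F\ell/60$, and at most $\ell3^\ell$ paths of length $\ell$ contain a given bond. This bounds $r_\ell(n)$ from above, apart from $O(\ell n)$ bonds near the boundary.

For a lower bound, fix a plaquette $v$. Make the bonds of one shortest path of length $\ell$ from $v$ negative, and all other bonds of $D(v,\ell)$ positive. This has probability at least $\min(p,1-p)^{C\ell^2}$, and it forces the segment from $v$ to have length at least $\ell$. We have proved the following.

\begin{theorem}\label{t1}
On the square and triangular lattices, for $0<p<1$, $\ell\ge80/P_F$ and any choice of ground states and segments,
\begin{align*}
\limsup_{n\to\infty} r_\ell(n)&\le\ell\,3^\ell\exp(-P_F^2\ell^2/1440),\\
\liminf_{n\to\infty} r_\ell(n)&\ge\min(p,1-p)^{C\ell^2}.
\end{align*}
\end{theorem}

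\section{Method}

From now on the lattice is triangular and $q=1-p$ is small. Let $\omega$ be the set of positive bonds. Then $f(v)=1$ exactly when $\deg_\omega(v)$ is even, and
\begin{equation}\label{PF}
P_F=1-3q+6q^2-4q^3 .
\end{equation}
A plaquette has either $f(v)$ or $f(v)+2$ broken bonds. In the second case we call it \emph{excited}. We identify sets with their indicator functions.

Let $U$ be a finite set of plaquettes. A set $z\subset U$ is \emph{admissible} if some set $B$ of bonds has $\deg_B=f+2z$ on $U$. Let $X_U$ be the smallest size of an admissible set, and call a set of that size \emph{optimal}. Restrictions of admissible sets are admissible, so $X_U$ is increasing and superadditive in $U$. By (\ref{ham}),
\begin{equation}\label{EX}
E_0(n)=\sum_{v\in R_n}\big(f(v)-\tfrac32\big)+2X_{R_n}.
\end{equation}
Together with (\ref{limit}) this gives
\begin{equation}\label{rho}
\mu_0=\tfrac13(P_F+\rho),\qquad|\langle X_{R_n}\rangle-\rho n^2|\le Cn ,
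\end{equation}
where $\rho$ is the number of excited plaquettes per spin.

\subsection{Cut condition for the triangular lattice}

Put $\sigma=1$ on up plaquettes and $\sigma=-1$ on down plaquettes. Let $\partial S$ be the set of bonds with exactly one plaquette in $S$. For $e\in\partial S$ let $\sigma_e$ be the sign of that plaquette, and let $\partial^\pm$ count the bonds with $\sigma_e=\pm1$. Note that $3\sum_S\sigma=\partial^+-\partial^-$.

Gale's theorem \cite{Gale} says that a $0$--$1$ flow with prescribed integer net outflows of total zero exists if and only if no set of nodes must emit more than the number of arcs leaving it. Orient the dual edges from up to down and contract the complement of $U$ to one node. We find that $z$ is admissible if and only if, for all $S\subset U$,
\begin{equation}\label{cut}
|\Phi(S)|\le\tfrac12|\partial S|,\quad\Phi(S)=\sum_{v\in S}\sigma\,(f+2z-\tfrac32).
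\end{equation}
It suffices to test connected $S$. A single plaquette always passes the test. If $U=R_n$, it suffices to test \emph{simple} sets, that is, connected sets without holes. Indeed, holes are subtracted in $\Phi$ and added in $|\partial S|$.

Let $y(v)=1$ if $v$ has at least two positive bonds, and $y(v)=0$ otherwise. Since $f=1+2y-\deg_\omega$,
\begin{equation}\label{Phi}
\Phi(S)=2Q(S)-\sum_{e\in\partial S}\sigma_e\big(\omega_e+\tfrac16\big),
\end{equation}
where
\begin{equation}
Q(S)=\sum_{v\in S}\sigma(v)\,\big(y(v)+z(v)\big)
\end{equation}
is the \emph{charge} of $S$. In particular, every admissible $z$ satisfies
\begin{equation}\label{nec}
|Q(S)|\le|\partial S| .
\end{equation}

Two distinct bonds are \emph{close} if some path of at most 12 bonds of the triangular lattice contains both. Their plaquettes are then within distance 40. A positive bond is \emph{paired} if it is close to another positive bond. The plaquettes of paired bonds are \emph{marked}, and $m(S)$ is the number of marked plaquettes in $S$. Every plaquette with $y=1$ is marked.

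For connected $S$, the set $\partial S$ is a disjoint union of lattice cycles. Let $\ell(S)$ be the length of the outer one. This cycle crosses each strip met by $S$ at least twice, and each bond crosses two strips. Hence $S$ meets at most $\ell(S)$ strips, and $\operatorname{diam}S\le\ell(S)-3$.

\begin{lemma}\label{light}
A connected set $S$ satisfies (\ref{cut}) if $2|Q(S)|$ plus the number of paired bonds in $\partial S$ is at most $\ell(S)/12$. This holds, in particular, if at most $\ell(S)/84$ plaquettes of $S$ are marked or belong to $z$.
\end{lemma}

\begin{proof}
We may assume $|S|\ge2$, so that $\ell(S)\ge4$. By (\ref{Phi}) it suffices that $2|Q(S)|+|\omega\cap\partial S|\le|\partial S|/3$. A cycle of length $j$ carries at most $\max(1,j/12)$ unpaired positive bonds. The difference $j/3-\max(1,j/12)$ is nonnegative for $j\ge3$ and at least $j/12$ for $j\ge4$. This proves the first statement. For the second, each plaquette counted adds at most 4 to $2|Q|$ and at most 3 paired bonds.
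\end{proof}

\subsection{Diagrams with at most three bonds}\label{three}

For a finite set $\omega=A$, let $X(A)$ be the limit of $X_U$ as $U$ increases to the whole lattice. Take $|A|\le3$ and test $z=\emptyset$. Let $h(S)$ be the number of unfrustrated down plaquettes in $S$ minus the number of unfrustrated up plaquettes. The inequality $\Phi(S)\le|\partial S|/2$ becomes
\begin{equation}\label{small}
h(S)\le(2\partial^++\partial^-)/3 .
\end{equation}
The other half of (\ref{cut}) follows by exchanging up and down.

The right side of (\ref{small}) is an integer, and it is at least 2 when $|S|\ge2$. Each bond has one down plaquette, so $h(S)\le|A|$. Thus $X(A)=0$ for $|A|\le2$.

For $|A|=3$, a violation requires $h(S)=3$ and a right side equal to 2. Then $S$ has at least three down plaquettes and $|\partial S|\le6$. There are two such simple sets. One is the hexagon around a site, for which the right side is 3. The other is an up plaquette $v$ with its neighbours $d_1,d_2,d_3$. So a violation means that $v$ is frustrated and all the $d_i$ are unfrustrated.

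In that case each $d_i$ has one positive bond, and either none or two of these bonds belong to $v$. This gives $2^3+3\cdot2=14$ diagrams. We show that each has $X(A)=1$.

The exterior of a convex lattice polygon can be tiled by rhombi. To see this, prolong each side in the counterclockwise sense, which cuts the exterior into wedges of $60^\circ$ and $120^\circ$. Breaking the short diagonal of each rhombus gives every exterior plaquette one broken bond. It therefore suffices to find a solution inside a convex polygon that contains all unfrustrated plaquettes. Let $u_i,u_i'$ be the other neighbours of $d_i$.

Suppose first that the positive bonds are $d_1u_1$, $vd_2$ and $vd_3$. Take the ten plaquettes that touch an endpoint of the bond $vd_1$. Use the segment $v,d_1,u_1'$. The four remaining frustrated plaquettes form two adjacent pairs.

Suppose next that the positive bonds are the $d_iu_i$. The 13 plaquettes touching $v$ form a triangle of side 4 without its corners. Besides $v,d_i,u_i,u_i'$ they include three down plaquettes, each adjacent to one missing corner and to two of the $u_i,u_i'$. Choose the labels so that $u_2'$ and $u_3'$ are adjacent to different ones, and match them accordingly. Match the third to its corner, which keeps the polygon convex. Finally use the segment $v,d_1,u_1'$.

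In both cases only $d_1$ is excited. A violation centred on a down plaquette would force an excited up plaquette. So these 14 diagrams differ from their 14 images under inversion, and
\begin{equation}\label{a3}
\sum_{|A|=3}X(A)=28 ,
\end{equation}
where the sum is over sets up to translation.

\subsection{Properties of optimal sets}

Fix a large integer $K>12600$. It will be constrained once more in Sec.~\ref{upper}. Write $m_U(S)=m(S\cap U)$. The next lemma says that excited plaquettes cannot gather where marked ones are sparse.

\begin{lemma}\label{dom}
We have $X_U\le m(U)$. Let $z$ be optimal for $U$, let $r\ge1$, and suppose that $m_U(D(v,s))\le s/K$ for all $s\ge r$. Then
\begin{equation}\label{domeq}
|z\cap D(v,r)|\le m_U(D(v,2r)).
\end{equation}
\end{lemma}

\begin{proof}
If all paired bonds are made negative, the empty set is admissible by Lemma~\ref{light}. Restore these bonds and reverse their membership in the corresponding $B$. Degrees change only at marked plaquettes. This gives an admissible set $z^*$ of marked plaquettes, so $X_U\le m(U)$.

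It follows that (\ref{domeq}) holds at radius $2^kr$ for all large $k$. We descend in $k$, so we may assume (\ref{domeq}) at the radii $2r,4r,\dots$. Call a plaquette of $U$ active if it is marked or lies in $z$. For $s\ge r$, the disc $D(v,s)$ contains at most $4s/K$ plaquettes of $z$, hence at most $5s/K$ active ones.

We claim that some real $R\in(r,2r)$ has the following property. For every $s>0$, at most $s/84$ active plaquettes have their distance from $v$ in $[R-s,R+s]$.

For $s\ge r$ this holds for every $R$, since $15/K\le1/84$. For $s<r$ only the active plaquettes of $D(v,3r)$ matter, and there are at most $15r/K$ of them. Each bad $R$ is the centre of an interval $I$ that contains more than $|I|/168$ of their distances. By the Vitali covering lemma, the bad values have measure at most $5\cdot168\cdot15r/K<r$. This proves the claim.

Let $z'$ equal $z^*$ in $D(v,R)$ and $z$ outside it. A connected set $S\subset U$ lying on one side satisfies (\ref{cut}) for $z'$, because $z^*$ and $z$ are admissible. If $S$ meets both sides, all its distances from $v$ lie within $\ell(S)$ of $R$, and Lemma~\ref{light} applies. So $z'$ is admissible, and $|z|\le|z'|$ gives (\ref{domeq}).
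\end{proof}

Degeneracy could in principle let excited plaquettes screen charge at no cost. A parity argument excludes this.

\begin{lemma}\label{charge}
The number $\kappa_U=\sum_{v\in z}\sigma(v)$ is the same for all optimal sets $z$ of $U$.
\end{lemma}

\begin{proof}
Let $B,B'$ realize two optimal sets. Degrees are at most 3, so $B\triangle B'$ splits into cycles and paths that are vertex-disjoint in $U$, the paths ending in $\partial U$. Switch one of them in $B$. Let $\delta_+$ and $\delta_-$ be the changes in the numbers of excited up and down plaquettes. Switching it in $B'$ produces the opposite changes, so optimality forces $\delta_++\delta_-=0$.

Only bonds of $\partial U$ contribute to $\sum_U\sigma\deg_B$. Hence $2(\delta_+-\delta_-)=4\delta_+$ is $0$ or $\pm2$. Thus $\delta_+=\delta_-=0$ for every cycle and path.
\end{proof}

\subsection{Clusters}

Fix a cutoff $L\ge K$. A disc of integer radius $1\le r\le L$ is \emph{heavy} if it contains more than $r/K$ marked plaquettes. \emph{Clusters} are the connected components of the union of all heavy discs. Every marked plaquette lies in a cluster, together with its disc of radius 41. Different clusters share no bond. A cluster $U$ is \emph{small} if $m(U)\le L/(7K)$.

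Suppose that a path in a cluster joins two plaquettes at distance $d$. Cover it with heavy discs, and select disjoint ones, of radii $r_i$, whose threefold enlargements still cover it. Then $d\le\sum(6r_i+1)\le7\sum r_i$, so
\begin{equation}\label{vitali}
d\le7K\,m(\text{union of the covering discs}).
\end{equation}
In particular $\operatorname{diam}U\le7Km(U)$, and small clusters have diameter at most $L$. Whether $v$ lies in a small cluster, and in which one, is decided by the bonds within distance $5L$ of $v$.

Let $U(v)$ be the cluster of $v$, and define
\begin{equation}
F_L=\sum_v X_{U(v)}/|U(v)| .
\end{equation}
The sum is over those plaquettes of one fixed unit cell that lie in small clusters. Unless stated otherwise, we take
\begin{equation}
L=\lceil q^{-7/4}\rceil,\qquad\rho^\circ=\langle F_L\rangle .
\end{equation}
Thus $\rho^\circ$ is the value of $\rho$ obtained by solving each small cluster in isolation.

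\begin{lemma}\label{size}
For integers $1\le k\le L/K$, the probability that $v$ lies in a cluster with at least $k$ marked plaquettes is at most $Cq^{ck}$.
\end{lemma}

\begin{proof}
On this event some integer $s\in[Kk,3L]$ has $m(D(v,s))\ge s/(21K)$. Indeed, if the cluster lies in $D(v,Kk)$, take $s=Kk$. Otherwise follow a path in the cluster until it first reaches distance $Kk$, and cover it with heavy discs that meet it. If one has radius $r\ge Kk$, take $s=3r$. If none has, take $s=3Kk$ and use (\ref{vitali}).

Since each bond is close to boundedly many others, a greedy choice then gives $j=\lceil cs\rceil$ disjoint close pairs of positive bonds, each meeting $D(v,s)$. This has probability at most $(Cs^2q^2)^j/j!\le(Csq^2)^j\le q^{j/5}$. Now sum over $s$.
\end{proof}

\begin{lemma}\label{short}
Suppose that all clusters meeting $R_n$ are small. Let $z$ be the union of optimal sets $z_U$ for the domains $U\cap R_n$. Then (\ref{cut}) holds for every connected $S\subset R_n$ with $\ell(S)\le L/2$.
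\end{lemma}

\begin{proof}
Write $\ell=\ell(S)$ and take $v\in S$. If $D(v,s)$ is heavy for some $s\in[\ell,L]$, then $S$ lies in one cluster $U$, and (\ref{cut}) holds because $z_U$ is admissible.

Otherwise $m(D(v,s))\le s/K$ for $\ell\le s\le L$. For $s>L$ we have $m_U(D(v,s))\le s/K$ because $U$ is small. Apply Lemma~\ref{dom} to each $z_U$ and sum over clusters. This gives $|z\cap S|\le m(D(v,2\ell))\le2\ell/K$. Also $m(S)\le\ell/K$, so Lemma~\ref{light} applies.
\end{proof}

\subsection{Charge fluctuations}

Put $\Delta=qL$ and $T=q^{-7/5}$. Divide the lattice into blocks of $L\times L$ cells. For a block $\beta$ define
\begin{gather}
Y_\beta=\sum_{v\in\beta}\sigma y,\qquad
Z_\beta=\sum_U\kappa_U\frac{|U\cap\beta|}{|U|},\nonumber\\
W_\beta=\sum_{U\cap\beta\ne\emptyset}X_U ,
\end{gather}
where $U$ runs over small clusters. Then $|Z_\beta|\le W_\beta$.

On each sublattice the $y(v)$ are independent, with mean $3q^2-2q^3$. Bernstein's inequality gives
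\begin{equation}\label{Ytail}
\Pr(|Y_\beta|>t)\le4e^{-ct^2/\Delta^2}\qquad(0\le t\le\Delta^2).
\end{equation}

To bound $W_\beta$, assign a witness to each small cluster that meets $\beta$ and has $X_U>0$. Write $m=m(U)\ge X_U$, and let $m_0$ be a large constant. If $m\le m_0$, the witness is three positive bonds of $U$, which exist by Sec.~\ref{three}. If $m>m_0$, it is $\lceil cm\rceil$ disjoint close pairs of positive bonds of $U$. A witness lies within $7Km$ of a plaquette of $\beta$, and witnesses of different clusters are disjoint.

Hence $e^{W_\beta}$ is at most the sum of $\prod e^m$ over all families of disjoint possible witnesses contained in $\omega$. Averaging gives
\begin{align}
\ln\langle e^{W_\beta}\rangle&\le2L^2\Big[Cq^3+\!\!\sum_{m_0<m\le L}\!\!e^m(Cq^2m)^{\lceil cm\rceil}\Big]\nonumber\\
&\le CL^2q^3\le Cq^{-1/2}.\label{Wtail}
\end{align}
In the second step we used $q^2m\le2q^{1/4}$ and chose $m_0$ large.

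Let $Y'_\beta=Y_\beta$ if $|Y_\beta|\le\Delta^2$, and $Y'_\beta=0$ otherwise. Let $Z'_\beta=Z_\beta$ if $W_\beta\le T$, and $Z'_\beta=0$ otherwise. Each truncation acts with probability at most $e^{-T/2}$. The bound (\ref{Ytail}) holds for $Y'$ at all $t\ge0$. From (\ref{Wtail}) and $q^{-1/2}\ll\sqrt T$ we also get, for all $t\ge0$,
\begin{equation}\label{Ztail}
\Pr(|Z'_\beta|>t)\le2e^{-t^2/(2T)} .
\end{equation}
Inversion about the centre of a block exchanges up and down, so $Y'_\beta$ and $Z'_\beta$ have symmetric laws.

On an $M\times M$ array of blocks, with $M\ge7$ odd, define the norm
\begin{equation}
\|\xi\|=\max_{\mathcal A\ne\emptyset}\frac{|\sum_{\beta\in\mathcal A}\xi_\beta|}{|\partial\mathcal A|}.
\end{equation}
Here $|\partial\mathcal A|$ is the number of block sides on the boundary of the set $\mathcal A$ of blocks. We use two published results.

(i) For independent standard Gaussian variables $g_\beta$ and all $u>0$,
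\begin{gather}
\langle\|g\|\rangle\ge c(\ln M)^{3/4},\nonumber\\
\Pr\big(\|g\|>C(\ln M)^{3/4}+u\big)\le2e^{-u^2/2}.\label{DWeq}
\end{gather}
These are Theorem 1.6 and Proposition 2.2 of Ref.~\cite{DW} (arXiv numbering). They are stated there for connected and simply connected sets. General sets reduce to these by separating components and holes.

(ii) Let $(\eta_\beta)$ and $(\xi_\beta)$ be two families of independent symmetric variables. Suppose that $\Pr(|\eta_\beta|>t)\le\lambda\Pr(|\xi_\beta|>t)$ for all $\beta$ and $t>0$, where $\lambda\ge1$. Then $\langle\|\eta\|^r\rangle\le\lambda^r\langle\|\xi\|^r\rangle$ for every norm and every $r\ge1$. This is Lemma 4.6 of Ref.~\cite{LT}.

\begin{lemma}\label{fluct}
Let $\ln M\le C_0q^{-4/3}$, with $C_0$ fixed and $q$ small enough. Then, for $r\ge1$,
\begin{align}
\langle\|Y'\|^r\rangle^{1/r}&\le C\Delta\,\big[(\ln M)^{3/4}+\sqrt r\,\big],\label{Yup}\\
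\langle\|Z'\|^r\rangle^{1/r}&\le C\sqrt T\,\big[(\ln M)^{3/4}+\sqrt r\,\big],\label{Zup}\\
\langle\|Y\|\rangle&\ge c\Delta(\ln M)^{3/4},\label{Ylow}
\end{align}
where $c$ and $C$ do not depend on $C_0$.
\end{lemma}

\begin{proof}
The variables of a block depend only on bonds within $5L$ of it. So the blocks split into a bounded number of classes, within each of which they are independent. In each class, apply (ii) with $\xi=C\Delta g$ or $\xi=C\sqrt Tg$. Then (i) gives (\ref{Yup}) and (\ref{Zup}).

For (\ref{Ylow}), choose the same pattern of at least $cL^2$ up plaquettes in every block. Choose them so that no two have a common neighbour and all their neighbours lie in the block. Condition on the values of $y$ at the chosen plaquettes.

For a neighbour $u$ of a chosen $v$, the conditional mean of $y(u)$ is an affine function of $y(v)$ with slope $O(q)$. All other values of $y$ are independent of the conditioning. The conditional mean of $Y_\beta$ is therefore $(1-O(q))\,\xi_\beta$, where the $\xi_\beta$ are independent centred binomial variables with variance of order $\Delta^2$. If $\xi'$ is an independent copy of $\xi$, Jensen's inequality and the triangle inequality give
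\[
\langle\|Y\|\rangle\ge\tfrac12\langle\|\xi\|\rangle\ge\tfrac14\langle\|\xi-\xi'\|\rangle .
\]

By Stirling's formula, $\Pr(|\xi_\beta-\xi'_\beta|>t)\ge ce^{-Ct^2/\Delta^2}$ for $0<t\le c\Delta^2$. So (ii) applies with $\eta_\beta=c'\Delta g_\beta\mathbf 1\{|g_\beta|\le\Delta\}$ for a small constant $c'$. This truncation changes $\langle\|g\|\rangle$ by at most $M^2e^{-\Delta^2/2}$, which tends to zero because $\Delta^2\ge q^{-3/2}$. Now (i) gives (\ref{Ylow}).
\end{proof}

\subsection{Upper bound for $\rho$}\label{upper}

Let $\varepsilon$ be a small constant. Let $M$ be the largest odd integer below $\exp(c_0q^{-4/3})$. For $q^{-2}\le n\le M$, place $R_n$ in the middle of the array. Consider the event $\mathcal G$ that all clusters meeting the array are small and $\|Y+Z\|\le\varepsilon L$.

Take $r=T$ in Lemma~\ref{fluct}. The right side of (\ref{Yup}) is at most $(Cc_0^{3/4}+o(1))L$. That of (\ref{Zup}) is $O(q^{-17/10})=o(L)$. Choose $c_0$ small in terms of $\varepsilon$. Markov's inequality, the truncation bounds and Lemma~\ref{size} then give
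\begin{equation}\label{G}
\Pr(\mathcal G)\ge1-e^{-T/3}.
\end{equation}

We claim that on $\mathcal G$ the set $z$ of Lemma~\ref{short} is admissible for $R_n$. It remains to test simple sets $S$ with $\ell=|\partial S|>L/2$.

The plaquettes within $10L$ of $\partial S$ meet at most $C_1\ell/L$ blocks, and at most $C_1\ell/L$ discs of radius $L$ cover them. Here $C_1$ is an absolute constant, independent of $K$ and $\varepsilon$. None of these discs is heavy, since a heavy disc of radius $L$ cannot lie in a small cluster. So this neighbourhood contains at most $C_1\ell/K$ marked plaquettes.

Let $\mathcal A$ be the set of blocks contained in $S$. Then $|\partial\mathcal A|\le4C_1\ell/L$. Compare $Q(S)$ with $\sum_{\mathcal A}(Y+Z)$. A cluster contained in the union of these blocks contributes $\kappa_U$ to both, by Lemma~\ref{charge}. A cluster disjoint from $S$ contributes to neither.

Blocks have diameter at most $4L$, so every other cluster lies within $5L$ of $\partial S$. It contributes at most $m(U)$ in absolute value to each expression. The $y$ terms also differ only within that distance of $\partial S$. Hence
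\[
|Q(S)|\le4C_1\varepsilon\ell+3C_1\ell/K .
\]
There are at most $3C_1\ell/K$ paired bonds in $\partial S$. For $K$ large and $\varepsilon$ small, Lemma~\ref{light} proves the claim.

Superadditivity supplies the opposite inequality, so $X_{R_n}=\sum_UX_{U\cap R_n}$ on $\mathcal G$. Both sides are always at most $2n^2$. Therefore
\begin{equation}\label{add}
\langle X_{R_n}\rangle=\Big\langle\sum_{U\ \mathrm{small}}X_{U\cap R_n}\Big\rangle+O(e^{-T/4}).
\end{equation}

By translation invariance we may evaluate the average on the right by fixing a cluster and summing over translates of $R_n$. Let the cluster span $w\le L+1$ cells in one direction. In that direction, $n-w+1$ positions of the sample contain it and $2(w-1)$ positions cut it, in ways that do not depend on $n$. The sum over translates is thus a polynomial in $n$ of degree at most two, with $n^2$ coefficient $X_U$. Consequently
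\begin{equation}\label{poly}
\langle X_{R_n}\rangle=\rho^\circ n^2+b_1n+b_0+O(e^{-T/4}),
\end{equation}
where $b_1$ and $b_0$ depend only on $q$.

Since $X_{U\cap R_n}\le X_U$, the average on the right of (\ref{add}) is at most $\rho^\circ(n+2L)^2$. Taking $n=M$ and using (\ref{rho}), we obtain
\begin{equation}\label{up}
\rho-\rho^\circ\le CL/M\le\exp(-cq^{-4/3}).
\end{equation}

\subsection{Lower bound for $\rho$}

Now let $M$ be the largest odd integer below $\exp(C_0q^{-4/3})$. For large $C_0$, (\ref{Zup}) and (\ref{Ylow}) give $\langle\|Y+Z'\|\rangle\ge3L$. We always have $\|Y+Z'\|\le CM^2L^2$. Hence $\|Y+Z'\|>2L$ with probability at least $1/(CM^2L)$.

Call an array \emph{overcharged} if $\|Y+Z\|>2L$ and $W_\beta\le T$ in all its blocks. The second condition fails with probability at most $M^2e^{-T/2}$, which is negligible because $7/5>4/3$. So an array is overcharged with probability at least $1/(CM^2L)$.

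Tile a very large sample $R_n$ with arrays, and let $z$ be optimal for $R_n$. A small cluster $U\subset R_n$ is \emph{wasteful} if $|z\cap U|>X_U$. An excited plaquette is wasteful if it lies in no small cluster. Then $X_{R_n}$ exceeds the sum of $X_U$ over small clusters $U\subset R_n$ by at least the number of wasteful objects.

We show that every overcharged array away from the boundary meets a wasteful object. Suppose that one does not. Let $\mathcal A$ be any nonempty set of its blocks, and let $S$ be their union. By Lemma~\ref{charge}, $Q(S)$ differs from $\sum_{\mathcal A}(Y+Z)$ only through small clusters cut by $\partial S$, each contributing at most $2X_U$.

Each such cluster meets one of the at most $|\partial\mathcal A|$ boundary blocks of $\mathcal A$. The difference is therefore at most $2T|\partial\mathcal A|$. By (\ref{nec}), $|Q(S)|\le L|\partial\mathcal A|$. So $\|Y+Z\|\le L+2T\le2L$, a contradiction.

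A wasteful object meets at most four arrays. Averaging and letting $n\to\infty$ gives
\begin{equation}\label{low}
\rho-\rho^\circ\ge\frac{1}{CM^4L^3}\ge\exp(-Cq^{-4/3}).
\end{equation}

\subsection{Final formula for the triangular lattice}

Fix an order $k$, and take a cutoff $L_0$ that is large in terms of $k$ but independent of $q$. If a cluster for the cutoff $L$ has at most $L_0/(7K)$ marked plaquettes, all its heavy discs have radius below $L_0$. It is then also a small cluster for $L_0$. Lemma~\ref{size} gives $\rho^\circ=\langle F_{L_0}\rangle+O(q^{k+1})$. By (\ref{up}) and (\ref{low}), the same holds for $\rho$.

The function $F_{L_0}$ depends on finitely many bonds. So its mean is the polynomial
\[
\langle F_{L_0}\rangle=\sum_Aq^{|A|}\sum_{A'\subset A}(-1)^{|A\setminus A'|}F_{L_0}(A').
\]

Let $\omega=A'$ with $|A'|\le k$, and use the cutoff $L_0$. All clusters are then small. The set $z$ of Lemma~\ref{short} passes the short cuts by that lemma. It passes the long cuts by Lemma~\ref{light}, since at most $4k$ plaquettes are marked or excited. Hence $X(A')=\sum_UX_U$, and this equals the sum of $F_{L_0}$ over all translates of $A'$.

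For $j\le k$, the coefficient of $q^j$ is therefore
\begin{equation}\label{ak}
a_j=\sum_{|A|=j}\ \sum_{A'\subset A}(-1)^{|A\setminus A'|}X(A'),
\end{equation}
with $A$ taken up to translation. Only finitely many $A$ contribute. By Sec.~\ref{three}, $a_j=0$ for $j\le2$ and $a_3=28$. Equations (\ref{PF}) and (\ref{rho}) now give the expansion.

\begin{theorem}\label{t2}
On the triangular lattice, for every $k\ge3$ and $q=1-p\to0$,
\[
\mu_0=\frac13\Big(P_F+\sum_{j=3}^ka_jq^j\Big)+O(q^{k+1}),
\]
with the integers $a_j$ of (\ref{ak}). In particular,
\begin{align*}
\mu_0&=\tfrac13-q+2q^2+8q^3+O(q^4),\\
e_0&=-\tfrac13-2q+4q^2+16q^3+O(q^4).
\end{align*}
\end{theorem}

Finally, let $e^\circ=-1+\frac23(P_F+\rho^\circ)$ be the energy per bond given by the sum over small clusters. Equations (\ref{EX}), (\ref{poly}), (\ref{up}) and (\ref{low}) give the remaining result.

\begin{theorem}\label{t3}
There are constants $c,C,q_0>0$ such that, on the triangular lattice with $0<q<q_0$,
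\[
\exp(-Cq^{-4/3})\le e_0-e^\circ\le\exp(-cq^{-4/3}).
\]
Nevertheless, uniformly for $q^{-2}\le n\le\exp(cq^{-4/3})$,
\[
\langle E_0(n)\rangle=3e^\circ n^2+2b_1n+2b_0+O\big(e^{-cq^{-7/5}}\big),
\]
where $b_1$ and $b_0$ depend only on $q$.
\end{theorem}

\section{Conclusions}

Theorem~\ref{t1} shows that the segment series of Ref.~\cite{Polaszek} converges at a Gaussian rate on both lattices, and that no faster rate is possible. The choice among degenerate ground states does not affect this rate.

Theorem~\ref{t2} replaces the approximate diagram rules by an exact expansion near $p=1$. The mean segment length is $\overline\Lambda=3\mu_0/P_F=1+28q^3+O(q^4)$. In the notation of Ref.~\cite{Polaszek}, one has $s_{2a}\sim8q$ and $R_{2,1}\sim(1-P_F)s_{2a}$, which gives $\overline\Lambda-1\sim24q^2$ instead. That formula thus has $10q^2$ in $\mu_0$ where the exact term is $2q^2$. The reason is that two positive bonds on one plaquette create a charge but force no long segment. Their flux is carried away at no cost by rearranging segments of length 1.

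Theorem~\ref{t3} shows where this free transport ends. Over an exponentially wide range of sizes, the mean energy has the usual form of bulk, surface and corner terms, with an error far smaller than $e_0-e^\circ$. An extrapolation from exact averages in that range appears to have converged, but to a value below the true energy. The deficit comes from much larger regions, whose charge exceeds the flux that their boundary can carry.

Several questions remain open. The constants in Theorem~\ref{t1} are too weak to certify the truncation at $\Lambda=3$, and we obtain no formula for $\mu_0$ at intermediate $p$. We have not computed $q_0$ or the constant in the exponent of Theorem~\ref{t3}. We also do not decide whether the series $\sum a_jq^j$ converges.

\begin{thebibliography}{99}

\bibitem{Bieche} I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A {\bf 13}, 2553 (1980).

\bibitem{Barahona} F. Barahona, J. Phys. A {\bf 15}, 3241 (1982).

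\bibitem{HCT} A. K. Hartmann, L. F. Cugliandolo and M. Tarzia, arXiv:2610.05046 (2026).

\bibitem{PB} J. Poulter and J. A. Blackman, J. Phys. A {\bf 34}, 7527 (2001).

\bibitem{MH} O. Melchert and A. K. Hartmann, arXiv:1007.5463 (2010).

\bibitem{DVP} B. Derrida, J. Vannimenus and Y. Pomeau, J. Phys. C {\bf 11}, 4749 (1978).

\bibitem{KNN} T. Kadowaki, Y. Nonomura and H. Nishimori, arXiv:cond-mat/9601033 (1996).

\bibitem{Wreszinski} W. F. Wreszinski, J. Stat. Phys. {\bf 146}, 118 (2012).

\bibitem{GJW} G. Grinstein, C. Jayaprakash and M. Wortis, Phys. Rev. B {\bf 19}, 260 (1979).

\bibitem{BT} N. Berger and R. J. Tessler, arXiv:1610.02647 (2016).

\bibitem{Polaszek} P. Polaszek, arXiv:cond-mat/9510116 (1995).

\bibitem{LS81} R. Liebmann and H. G. Schuster, J. Phys. C {\bf 14}, 709 (1981).

\bibitem{IM} Y. Imry and S.-K. Ma, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

\bibitem{LS89} T. Leighton and P. Shor, Combinatorica {\bf 9}, 161 (1989).

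\bibitem{DW} J. Ding and M. Wirth, Duke Math. J. {\bf 172}, 1781 (2023); arXiv:2011.08768.

\bibitem{SDM} S. Sanyal, K. Damle and O. I. Motrunich, Phys. Rev. Lett. {\bf 117}, 116806 (2016).

\bibitem{Bhola} R. Bhola, S. Biswas, M. M. Islam and K. Damle, Phys. Rev. X {\bf 12}, 021058 (2022).

\bibitem{KK} S. Kobe and T. Klotz, Phys. Rev. E {\bf 52}, 5660 (1995).

\bibitem{Gale} D. Gale, Pacific J. Math. {\bf 7}, 1073 (1957).

\bibitem{LT} M. Ledoux and M. Talagrand, {\it Probability in Banach Spaces} (Springer, Berlin, 1991).

\end{thebibliography}

\end{document}
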